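\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\newcommand*{\alg}{\mathrm{alg}}
\newcommand*{\smth}{\mathrm{smth}}
\newcommand*{\env}{\mathrm{e}}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\cT}{\mathcal T}

\begin{document}
\title[Quasi-freeness of weighted Toeplitz algebras]{A characterization of
quasi-free\\ weighted Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

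\begin{abstract}
We determine exactly which of Pirkovskii's dense subalgebras $\cT_{P,Q}$ of the
Toeplitz algebra are quasi-free. They form two disjoint classes. The first is
given by Pirkovskii's sufficient condition, and the second consists of
nonnuclear algebras with slowly growing weights. In particular, the family has
a largest quasi-free member, which is defined by logarithmic weights. We also
describe all completions of the algebraic Toeplitz algebra for which the
inclusion is a homological epimorphism.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is quasi-free if its bimodule of noncommutative $1$-forms is
projective. This noncommutative version of smoothness goes back to Schelter
\cite{Schelter} and to Cuntz and Quillen \cite{CQ}. For topological algebras
it is very sensitive to the choice of completion. For instance, let $\cT$ be
the Toeplitz $C^*$-algebra, and let $\cT_\alg$ be the $*$-algebra generated by
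the shift. Then $\cT_\alg$ is quasi-free, while $\cT$ is not; see \cite{Pir},
where these facts are traced to the work of Meyer and of Aristov,
respectively.

In \cite{Pir}, Pirkovskii constructed intermediate algebras
$\cT_\alg\subset\cT_{P,Q}\subset\cT$ depending on two sets of weights $P$ and
$Q$. Among them are the smooth Toeplitz algebra $\cT_\smth$ of Cuntz
\cite{Cuntz} and the holomorphic Toeplitz algebra of Panarin. His main theorem
\cite[Theorem~6.1]{Pir} asserts that, if both $P$ and $Q$ dominate their
convolution squares, then $\cT_\alg\hookrightarrow\cT_{P,Q}$ is a homological
epimorphism, and therefore $\cT_{P,Q}$ is quasi-free. We know of no later
improvement of this result. All the algebras it covers are nuclear and are
contained in $\cT_\smth$. One might expect nuclearity to be necessary, since
for K\"othe sequence algebras with pointwise multiplication bidimension one
does force it \cite[Section~6]{Pir_Kothe}.

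The aim of this paper is to give a necessary and sufficient condition for
$\cT_{P,Q}$ to be quasi-free (Theorem~\ref{thm:main}). It turns out that
Pirkovskii's condition characterizes the homological epimorphisms, but that
there is exactly one more way for $\cT_{P,Q}$ to be quasi-free. Roughly
speaking, the weights should vary slowly, be closed under pointwise products,
and dominate $\log n$. For example, the algebra
\[
\cT_{\log}=\Bigl\{\sum_{i,j\ge 0}c_{ij}v^i(v^*)^j :
\sum_{i,j}|c_{ij}|\log^k(2+i+j)<\infty\ \ \forall k\in\N\Bigr\},
\]
where $v$ is the shift, is quasi-free. It is not nuclear, it contains Toeplitz
operators with nowhere differentiable symbols, and it contains every
quasi-free algebra of the form $\cT_{P,Q}$.

Such examples are out of reach of the method of \cite{Pir}. Indeed, in
Section~\ref{sect:epi} we describe all completions of $\cT_\alg$, weighted or
not, for which the inclusion is a homological epimorphism, and we deduce that
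$\cT_\smth$ is the largest one inside $\cT$. In Section~\ref{sect:dyadic} we
prove quasi-freeness directly, by expanding the universal derivation into a
series over dyadic scales. This construction is suggested by two classical
devices: the averaging that produces Johnson's approximate diagonals
\cite{Johnson}, and the dyadic block decomposition familiar from the study of
triangular truncation (cf.\ \cite{KP}). The matching lower estimates are
obtained in Section~\ref{sect:lower}.

\section{Preliminaries}

\subsection{Quasi-free algebras}
We use the terminology of \cite{X1,Pir}. Algebras are complex and unital. A
{\em $\Ptens$-algebra} is a complete Hausdorff locally convex algebra with
jointly continuous multiplication, and $\Ptens$-bimodules are defined
likewise; here $\Ptens$ is the completed projective tensor product. Bimodules
over a $\Ptens$-algebra $B$ are the same as left modules over
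$B^\env=B\Ptens B^{\mathrm{op}}$, whose multiplication is
\[
(x\otimes y)(x'\otimes y')=xx'\otimes y'y.
\]
Bimodules of the form $B^\env\Ptens E\cong B\Ptens E\Ptens B$, where $E$ is a
complete locally convex space, are called {\em free}, and their retracts are
the {\em projective} bimodules.

Let $\mu\colon B\Ptens B\to B$ be the product map, let $\Omega^1B=\Ker\mu$,
and let $db=1\otimes b-b\otimes 1$. Every continuous derivation from $B$ to a
$B$-$\Ptens$-bimodule $M$ is the composition of $d$ with a unique morphism
$\Omega^1B\to M$. The algebra $B$ is {\em quasi-free} if $\Omega^1B$ is
projective. The following reformulation is standard (cf.\ \cite{CQ}).

\begin{lemma}
\label{lemma:lift}
Let $\pi\colon F\to\Omega^1B$ be a bimodule morphism, where $F$ is free. If
there is a continuous derivation $\sigma\colon B\to F$ with $\pi\sigma=d$,
then $B$ is quasi-free. The converse is true provided that $\pi$ has a
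continuous linear right inverse.
\end{lemma}
\begin{proof}
By the universal property of $d$, such derivations correspond to bimodule
morphisms that are right inverse to $\pi$. If such a morphism exists, then
$\Omega^1B$ is a retract of $F$. The converse is the lifting property of
projective bimodules.
\end{proof}

A homomorphism $A\to B$ of $\Ptens$-algebras is a {\em homological
epimorphism} if the functor $B\Ptens_A(-)\Ptens_AB$ takes a projective
bimodule resolution of $A$ to a resolution of $B$. Resolutions are required to
have continuous linear contracting homotopies. The notion is due to Taylor
\cite{Taylor}.

\subsection{Weighted Toeplitz algebras}
For the rest of the paper, $A=\cT_\alg$, equipped with the strongest locally
convex topology. It is generated by $v$ and $u=v^*$ subject to the single
relation $uv=1$. Hence a derivation $D$ of $A$ can be defined by prescribing
any $D(u)$ and $D(v)$ such that $D(u)v+uD(v)=0$. The {\em monomials} $v^iu^j$
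($i,j\in\Z_+$) form a basis of $A$, and
\begin{equation}
\label{product}
(v^iu^j)(v^ku^l)=v^{\max\{i,\,i-j+k\}}\,u^{\max\{l,\,l-k+j\}}.
\end{equation}
The {\em degree} $\deg(v^iu^j)=i-j$ is additive, and the {\em height}
$\max\{i,j\}$ is subadditive. We will use the commuting idempotents
\[
f_r=v^ru^r,\qquad e_r=1-f_r,\qquad e=e_1.
\]
They satisfy $f_kf_l=f_{\max\{k,l\}}$, and $u^ke_r=e_rv^k=0$ for $k\ge r$.

By a {\em completion} of $A$ we mean a $\Ptens$-algebra $B$ that contains $A$
as a dense subalgebra. According to \cite[Proposition~2.3 and
Theorem~5.1]{Pir}, the inclusion $A\to B$ is a homological epimorphism if and
only if the canonical derivation $A\to B\Ptens_A\Omega^1A\Ptens_AB$ extends
continuously to $B$, and in this case $B$ is quasi-free. Each derivation from
$A$ to a $B$-$\Ptens$-bimodule factors through the canonical one. So the
criterion can be stated as follows.

\begin{prop}[Pirkovskii]
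\label{prop:crit}
Let $B$ be a completion of $A$. The inclusion $A\to B$ is a homological
epimorphism if and only if every derivation from $A$ to a
$B$-$\Ptens$-bimodule is continuous for the topology induced from $B$. In this
case $B$ is quasi-free.
\end{prop}

A {\em monotone weighted set} is a nonempty, upward directed set $P$ of
nondecreasing sequences $p=(p_n)_{n\in\Z_+}$ with $p_0=1$, such that every
$p\in P$ satisfies $p_{i+j}\le Cp'_ip'_j$ for some $p'\in P$ and $C>0$. Note
that $p_n\ge 1$ for all $n$. Given two such sets, Pirkovskii's algebra
$\cT_{P,Q}$ consists of the series $a=\sum c_{ij}v^iu^j$ with
\[
\|a\|_{q,p}=\sum_{i,j}|c_{ij}|q_ip_j<\infty\qquad(p\in P,\ q\in Q).
\]
It is a completion of $A$, and it is locally $m$-convex if all the weights are
submultiplicative. For $P=Q=\{((1+n)^k)_n:k\in\N\}$ it coincides with
$\cT_\smth$. These facts are proved in \cite[Section~3]{Pir}. The obvious map
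$\cT_{P,Q}\to\cT$ is injective, because the $c_{ij}$ are the matrix entries of
the operator $a-vau$.

The completed projective tensor product of two K\"othe $\ell^1$-spaces is the
K\"othe space defined by the products of the weights (see
\cite[Section~3]{Pir}). Thus an element of a tensor power of $\cT_{P,Q}$ is a
series of {\em monomial tensors} $x_1\otimes\dots\otimes x_k$, where the $x_i$
are monomials. We keep the symbol $\|\cdot\|_{q,p}$ for the $\ell^1$-norm in
which such a tensor has weight $\prod_i\|x_i\|_{q,p}$. The unweighted
$\ell^1$-norm is denoted by $\|\cdot\|_0$. It is submultiplicative on
$A^\env$, and $\|\cdot\|_0\le\|\cdot\|_{q,p}$.

We say that a sequence $(a_n)$ is {\em dominated} by $P$ if $a_n\le Cp_n$ for
some $p\in P$, some $C>0$, and all $n$. We write
$(p*p)_n=\sum_{i+j=n}p_ip_j$.

\begin{definition}
A pair $(P,Q)$ of monotone weighted sets is of {\em smooth type} if $p*p$ is
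dominated by $P$ for each $p\in P$, and $q*q$ is dominated by $Q$ for each
$q\in Q$. It is of {\em logarithmic type} if the following two conditions
hold:
\begin{itemize}
\item[(L1)] for all $p\in P$ and $q\in Q$ there are $p'\in P$, $q'\in Q$, and
$C>0$ such that
\[
p_Nq_N\le C\,\frac Nn\,\min\{p'_n,q'_n\}\qquad(N\ge n\ge 1);
\]
\item[(L2)] the sequence $\log(1+n)$ is dominated by $P$.
\end{itemize}
\end{definition}

Smooth type is precisely the hypothesis of \cite[Theorem~6.1]{Pir}.

\begin{remark}
\label{rem:products}
Taking $N=n$ in (L1), we see that each pointwise product $pq$ is dominated
both by $P$ and by $Q$. In particular, $P$ and $Q$ dominate each other. By
induction, (L1) implies that every finite pointwise product of members of
$P\cup Q$ is dominated both by $P$ and by $Q$.
\end{remark}

Finally, let $\delta\colon A\to A\otimes A$ be the derivation given by
$\delta(v)=v\otimes 1$ and $\delta(u)=-1\otimes u$. Then $\delta(e)=0$ and
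\begin{equation}
\label{delta}
\delta(v^iu^j)=\sum_{k=0}^{i-1}v^{i-k}\otimes v^ku^j
-\sum_{k=0}^{j-1}v^iu^k\otimes u^{j-k}.
\end{equation}

\section{Homological epimorphisms from $\cT_\alg$}
\label{sect:epi}

In this section we find the exact scope of Proposition~\ref{prop:crit}. The
answer involves the difference quotient
\[
\partial\colon\CC[z]\to\CC[z]\otimes\CC[z],\qquad
\partial(z^n)=\sum_{i+j=n-1}z^i\otimes z^j,
\]
which plays a similar role in Taylor's theory for the polynomial algebra
\cite{Taylor}.

\begin{theorem}
\label{thm:epi}
Let $B$ be a completion of $A$, and let $B_+$ and $B_-$ be the closures of
$\CC[v]$ and $\CC[u]$ in $B$. The inclusion $A\to B$ is a homological
epimorphism if and only if
\begin{itemize}
\item[(i)] the product map $B_+\Ptens B_-\to B$ is a topological isomorphism,
and
\item[(ii)] $\partial$ extends to continuous maps
$B_\pm\to B_\pm\Ptens B_\pm$.
\end{itemize}
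\end{theorem}
\begin{proof}
Assume (i) and (ii), and let $D$ be a derivation from $A$ to a
$B$-$\Ptens$-bimodule. The restriction of $D$ to $\CC[v]$ is the composition
of $\partial$ with the map $x\otimes y\mapsto xD(v)y$, so it is continuous.
The same applies to $\CC[u]$. Hence the bilinear map
$(f,g)\mapsto D(fg)=D(f)g+fD(g)$ is jointly continuous on
$\CC[v]\times\CC[u]$. By (i), $D$ is continuous, and
Proposition~\ref{prop:crit} applies.

Conversely, let $A\to B$ be a homological epimorphism. Define a derivation
$\theta\colon A\to A\otimes A$ by $\theta(v)=e\otimes e$, $\theta(u)=0$. By
Proposition~\ref{prop:crit}, $\delta$ and $\theta$ extend to continuous maps
$B\to B\Ptens B$. Since $eAe=\CC e$, the formula $ebe=\omega(b)e$ defines a
continuous functional $\omega$ on $B$. It vanishes on all monomials except
$1$. Put
\[
\Pi_+(b)=\omega(b)1+(1\otimes\omega)\delta(be),\qquad
\Pi_-(b)=\omega(b)1-(\omega\otimes 1)\delta(eb).
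\]
It follows from \eqref{delta} and $\delta(e)=0$ that $\Pi_+$ fixes each $v^i$
and annihilates the other monomials, while $\Pi_-$ fixes each $u^j$ and
annihilates the other monomials. Thus $\Pi_\pm$ maps $B$ continuously to
$B_\pm$. We have $\theta(v^{i+1}u^j)=v^ie\otimes eu^j$. So the continuous map
\[
B\to B_+\Ptens B_-,\qquad b\mapsto(\Pi_+\otimes\Pi_-)\theta(vb),
\]
takes $v^iu^j$ to $v^i\otimes u^j$. By density, it is inverse to the product
map, which proves (i). Finally, \eqref{delta} gives
\[
\partial f=(\Pi_+\otimes\Pi_+)(u\cdot\delta(f)),\qquad
\partial g=-(\Pi_-\otimes\Pi_-)(\delta(g)\cdot v)
\]
for $f\in\CC[v]$ and $g\in\CC[u]$, and (ii) follows.
\end{proof}

\begin{corollary}
\label{cor:epi}
The inclusion $A\to\cT_{P,Q}$ is a homological epimorphism if and only if
$(P,Q)$ is of smooth type.
\end{corollary}
\begin{proof}
Condition (i) of Theorem~\ref{thm:epi} always holds for $\cT_{P,Q}$. We have
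$\|\partial(v^{n+1})\|_{q,p}=(q*q)_n$. Hence $\partial$ is continuous on $B_+$
if and only if every $q\in Q$ satisfies $(q*q)_n\le Cq'_{n+1}$ for some
$q'\in Q$ and $C>0$. Since $q'_n\le q'_{n+1}\le C'q''_1q''_n$ for suitable
$q''\in Q$ and $C'>0$, this means that $q*q$ is dominated by $Q$. The argument
for $B_-$ is the same.
\end{proof}

\begin{corollary}
Let $B$ be a completion of $A$ such that $A\to B$ is a homological
epimorphism. If the inclusion $A\to\cT$ extends continuously to $B$, then the
extension maps $B$ continuously to $\cT_\smth$.
\end{corollary}
\begin{proof}
The norm of $f(v)$ in $\cT$ is $\sup_{|z|=1}|f(z)|$, and the differentiation
$\mu\partial$ is continuous on $B_+$. Therefore all the seminorms
$\sup_{|z|=1}|f^{(k)}(z)|$ are continuous on $\CC[v]\subset B_+$. Hence so are
the norms $\sum a_nv^n\mapsto\sum|a_n|(1+n)^k$. The same is true of $B_-$, and
it remains to use Theorem~\ref{thm:epi}~(i).
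\end{proof}

\section{A dyadic decomposition of the universal derivation}
\label{sect:dyadic}

We now prove that pairs of logarithmic type give quasi-free algebras. Products
of tensors are taken in $A^\env$. Observe that, if $D\colon A\to A^\env$ is a
derivation and $\eta\in A^\env$, then $x\mapsto D(x)\eta$ is again a
derivation. Also, $\mu(\xi\eta)=\mu(\xi)$ whenever $\mu(\eta)=1$.

For $r\in\N$, consider the following elements of $A^\env$:
\begin{gather*}
s=u\otimes v,\qquad G_r=f_r\otimes f_r+e_r\otimes e_r,\\
c_r=\frac{s^r-G_r}{r},\qquad a_r=\frac{1+s^r}{2}\,G_{2r}G_r.
\end{gather*}
The $G_r$ are commuting idempotents, and $\mu(s^r)=\mu(G_r)=\mu(a_r)=1$. Let
$\Lambda=\{1,2,4,8,\ldots\}$, put $G_{1/2}=1$, and define
\[
b_r=G_{r/2}-a_r\in\Ker\mu\qquad(r\in\Lambda).
\]

\begin{lemma}
\label{lemma:identity}
For all $x\in A$ and $R\in\Lambda$ we have
\begin{equation}
\label{identity}
dx=(dx)(1-G_1)+\sum_{r\in\Lambda,\ r\le R}\delta(x)c_rb_r
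+\delta(x)c_{2R}G_R.
\end{equation}
\end{lemma}
\begin{proof}
Since $u^re_r=e_rv^r=0$, we have $s^rG_r=s^r$, and so
$c_r=r^{-1}(s^r-1)G_r$. A direct calculation gives
\[
dv-\delta(v)(s-1)=e\otimes v,\qquad du-\delta(u)(s-1)=-u\otimes e.
\]
Both tensors vanish after multiplication by $G_1$ on the right. Two
derivations that agree on $u$ and $v$ are equal, so
\begin{equation}
\label{start}
(dx)G_1=\delta(x)c_1\qquad(x\in A).
\end{equation}
Next, the relations $f_ru^r=u^rf_{2r}$ and $v^rf_r=f_{2r}v^r$ show that
$G_rs^r=s^rG_{2r}$. Hence $G_ra_r=a_r$, and
\[
c_ra_r=\frac{s^r-1}{r}\,a_r=\frac{s^{2r}-1}{2r}\,G_{2r}G_r=c_{2r}G_r.
\]
Thus $c_rb_r=c_rG_{r/2}-c_{2r}G_r$. The sum of these elements over
$r\in\Lambda$, $r\le R$, telescopes to $c_1-c_{2R}G_R$. Together with
\eqref{start}, this yields \eqref{identity}.
\end{proof}

The norm of $\delta(x)$ grows linearly with the height of a monomial $x$. The
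next lemma shows that the factor $c_r$ stops this growth at the scale $r$.

\begin{lemma}
\label{lemma:bound}
If $x$ is a monomial of height $n$, then
\[
\|\delta(x)c_r\|_0\le 12\min\{1,n/r\}\qquad(r\in\N).
\]
\end{lemma}
\begin{proof}
We have $\|\delta(x)\|_0\le 2n$, $\|G_r\|_0\le 5$, and $\|c_r\|_0\le 6/r$,
which gives the bound $12n/r$. For the other bound, let $t=v\otimes u$. The
identity $\delta(x)(1-t)=(dx)t$ holds for $x=u$ and $x=v$, and hence for all
$x\in A$. Since $t^rs^r=f_r\otimes f_r$, we have
$rc_r=(1-t^r)s^r-e_r\otimes e_r$, and therefore
\[
r\,\delta(x)c_r=(dx)(t+t^2+\dots+t^r)s^r-\delta(x)(e_r\otimes e_r).
\]
The first term has norm at most $2r$. The terms of \eqref{delta} with $k\ge r$
vanish after multiplication by $e_r\otimes e_r$ on the right. At most $2r$
terms remain, each of norm at most $4$. Thus $\|\delta(x)c_r\|_0\le 10$.
\end{proof}

\begin{theorem}
\label{thm:suff}
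If $(P,Q)$ is of logarithmic type, then $\cT_{P,Q}$ is quasi-free.
\end{theorem}
\begin{proof}
Let $B=\cT_{P,Q}$ and $F=B^\env\Ptens\Omega^1B$, and define
$\pi\colon F\to\Omega^1B$ by $\pi(\xi\otimes\eta)=\xi\eta$. We will show that
the formula
\begin{equation}
\label{sigma}
\sigma(x)=dx\otimes(1-G_1)+\sum_{r\in\Lambda}\delta(x)c_r\otimes b_r
\qquad(x\in A)
\end{equation}
determines a derivation as in Lemma~\ref{lemma:lift}.

Fix $p\in P$ and $q\in Q$. The constants $C_i$ below depend only on $p$ and
$q$. By Remark~\ref{rem:products}, $(pq)^8$ is dominated by $P$. Applying (L1)
and taking square roots, we find $p'\in P$ such that
\begin{equation}
\label{root}
(p_Nq_N)^4\le C_1(N/n)^{1/2}p'_n\qquad(N\ge n\ge 1).
\end{equation}
Let $x=v^iu^j$ have height $n\ge 1$. All the monomials that occur in
$\delta(x)c_r$ or in $b_r$ have height at most $N=4\max\{n,r\}$. Moreover,
$\|b_r\|_0\le 30$. By Lemma~\ref{lemma:bound} and \eqref{root},
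\[
\|\delta(x)c_r\|_{q,p}\|b_r\|_{q,p}
\le 360\min\{1,n/r\}(p_Nq_N)^4
\le C_2\min\{1,(n/r)^{1/2}\}\,p'_n.
\]
Summing over $r\in\Lambda$, we obtain
\[
\sum_{r\in\Lambda}\|\delta(x)c_r\|_{q,p}\|b_r\|_{q,p}\le C_3\log(1+n)\,p'_n.
\]
By (L2) and Remark~\ref{rem:products}, there are $p''\in P$ and $q''\in Q$,
independent of $x$, such that the right-hand side does not exceed
\[
C_4\min\{p''_n,q''_n\}\le C_4\,q''_ip''_j=C_4\|x\|_{q'',p''}.
\]
Here we used that $n=i$ or $n=j$. For $x=1$ all terms vanish. Since
$\|\cdot\|_{q'',p''}$ is a weighted $\ell^1$-norm, the estimate extends from
monomials to all $x\in A$.

Thus the series in \eqref{sigma} converges absolutely in $F$, and $\sigma$ is
continuous for the topology induced from $B$. Each term of \eqref{sigma} is a
derivation, so $\sigma$ extends to a continuous derivation $B\to F$. For a
fixed monomial $x$, Lemma~\ref{lemma:bound} and \eqref{root} also give
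\[
\|\delta(x)c_{2R}G_R\|_{q,p}=O\bigl(R^{-1}(p_{4R}q_{4R})^2\bigr)
=O(R^{-1/2})\qquad(R\to\infty).
\]
Passing to the limit in \eqref{identity}, we see that $\pi\sigma=d$ on $A$,
and hence on $B$.
\end{proof}

\section{Lower estimates for liftings}
\label{sect:lower}

Throughout this section we assume that $B=\cT_{P,Q}$ is quasi-free. Consider
the bimodule morphism
\[
\pi\colon B\Ptens B\Ptens B\to\Omega^1B,\qquad
\pi(x\otimes y\otimes z)=x\otimes yz-xy\otimes z.
\]
The map $\xi\mapsto\xi\otimes 1$ is a continuous linear right inverse of
$\pi$. Using Lemma~\ref{lemma:lift}, we fix a continuous derivation
$\sigma\colon B\to B\Ptens B\Ptens B$ with $\pi\sigma=d$. We first look at its
values on the powers of $u$ and $v$.

\begin{prop}
\label{prop:dich}
Either $(P,Q)$ is of smooth type, or it satisfies {\upshape(L1)}.
\end{prop}
\begin{proof}
For $n\ge 0$, put $v_n=v^n$ and $v_{-n}=u^n$. For $n,m,k\in\Z$, let $g_n(m,k)$
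be the sum of the coefficients in $\sigma(v_n)$ of all monomial tensors
$x\otimes y\otimes z$ with
\[
(\deg x,\deg y,\deg z)=(n-m-k,\,m,\,k).
\]
The Leibniz rule, applied to $v^n$ and to $u^nv^n=1$, shows that
\begin{equation}
\label{leibniz}
g_n(m,k)=\sum_{l=k-n+1}^{k}g_1(m,l),\qquad g_{-n}(m,k)=-g_n(m,k+n)
\qquad(n\ge 1).
\end{equation}

Let $p\in P$ and $q\in Q$. Choose $p'\in P$, $q'\in Q$, and $C>0$ such that
$\|\sigma(b)\|_{q,p}\le C\|b\|_{q',p'}$ for all $b\in B$. Put $w_n=q_n$ and
$w_{-n}=p_n$ for $n\ge 0$, and define $w'$ from $p',q'$ in the same way. By
monotonicity, $\|x\|_{q,p}\ge w_{\deg x}$ for each monomial $x$. Hence
\begin{equation}
\label{g_bound}
\sum_{m,k}|g_n(m,k)|\,w_{n-m-k}\,w_m\,w_k\le Cw'_n\qquad(n\in\Z).
\end{equation}
We distinguish two cases according to the numbers $h_m=\sum_kg_1(m,k)$, which
do not depend on $p$ and $q$.

\smallskip
{\em Case 1: $h_m\ne 0$ for some $m$.} Choose an integer $K\ge|m|$ such that
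$\sum_{|l|>K}|g_1(m,l)|\le|h_m|/2$. By \eqref{leibniz},
\[
|g_n(m,k)|\ge|h_m|/2\qquad(K\le k\le n-1-K).
\]
Suppose that $i,k>2K$ and $i+k=N$. Then
\[
|g_{N+m}(m,k)|\ge\frac{|h_m|}2,\qquad
|g_{m-N}(m,-k)|=|g_{N-m}(m,i-m)|\ge\frac{|h_m|}2.
\]
In \eqref{g_bound}, these coefficients carry the weights $q_iw_mq_k$ and
$p_iw_mp_k$, respectively. Therefore
\[
\sum_{\substack{i+k=N\\ i,k>2K}}q_iq_k\le\frac{2C}{|h_m|}\,q'_{N+K},\qquad
\sum_{\substack{i+k=N\\ i,k>2K}}p_ip_k\le\frac{2C}{|h_m|}\,p'_{N+K}.
\]
The remaining terms of $(q*q)_N$ add up to at most $2(2K+1)q_{2K}q_N$. The
sequence $(q'_{N+K})_N$ is dominated by $Q$, because $Q$ is a weighted set.
Hence $q*q$ is dominated by $Q$. Likewise, $p*p$ is dominated by $P$. So
$(P,Q)$ is of smooth type.

\smallskip
{\em Case 2: $h_m=0$ for all $m$.} By \eqref{leibniz}, $\sum_kg_n(m,k)=0$ for
all $n$ and $m$. Let $N\ge|n|\ge 1$. Define $\varphi\colon\Z\to\Z$ by
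$\varphi(k)=k$ for $|k|\le 6N$, and $\varphi(k)=0$ otherwise. Consider the
continuous functional on $B\Ptens B$ that takes a monomial tensor $x\otimes y$
to $\varphi(\deg y)$ if $\deg x+\deg y=n$, and to $0$ otherwise. Applying it
to the equality $\pi\sigma(v_n)=dv_n$, we get
\begin{align*}
n&=\sum_{m,k}g_n(m,k)\bigl(\varphi(m+k)-\varphi(k)\bigr)\\
&=\sum_{m,k}g_n(m,k)\bigl(\varphi(m+k)-\varphi(k)-\varphi(m)\bigr).
\end{align*}
The last bracket vanishes if $|m|,|k|\le 3N$, and its modulus never exceeds
$18N$. Hence
\[
\sum_{\max\{|m|,|k|\}>3N}|g_n(m,k)|\ge\frac{|n|}{18N}.
\]
For each term of this sum, the integers $n-m-k$, $m$, $k$ add up to
$n\in[-N,N]$, and one of them has modulus greater than $3N$. So one of them is
at least $N$, and another is at most $-N$. Consequently,
$w_{n-m-k}w_mw_k\ge p_Nq_N$, and \eqref{g_bound} gives
\[
p_Nq_N\le 18C\,\frac N{|n|}\,w'_n.
\]
Using both signs of $n$, we obtain (L1).
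\end{proof}

The values of $\sigma$ on the idempotents $f_k$ give a second obstruction. It
shows that the logarithmic factor in the proof of Theorem~\ref{thm:suff}
cannot be avoided.

\begin{prop}
\label{prop:log}
For each $J\in\N$ we have
\[
\max_{1\le k\le 2^{J+1}}\|\sigma(f_k)\|_0\ge J/3.
\]
\end{prop}
\begin{proof}
Write $\alpha(v^iu^j)=i$ and $\beta(v^iu^j)=j$. Call a monomial tensor {\em
balanced} if the degrees of its factors add up to $0$. To each balanced tensor
$x\otimes y\otimes z$ we assign the integer
\[
m=\deg x+\alpha(y)=\beta(y)-\deg z.
\]
By \eqref{product},
\begin{equation}
\label{alphabeta}
\alpha(xy)=\max\{\alpha(x),m\},\qquad\beta(yz)=\max\{\beta(z),m\}.
\end{equation}
For integers $0\le a<c$, define a continuous linear map
$\Phi_{a,c}\colon B\Ptens B\Ptens B\to\ell^1(\Z)$ as follows. A balanced
tensor $x\otimes y\otimes z$ with $\alpha(x)\le a$ and $\beta(z)\le c$ goes to
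the $m$th unit vector, and all other monomial tensors go to $0$.

Multiplication by $f_k$ preserves degrees, and
\[
\alpha(f_kx)=\max\{k,\alpha(x)\},\qquad\beta(zf_k)=\max\{k,\beta(z)\}.
\]
Hence, for $a<k\le c$ and any $\zeta$, we have $\Phi_{a,c}(f_k\cdot\zeta)=0$
and $\Phi_{a,c}(\zeta\cdot f_c)=\Phi_{a,c}(\zeta)$. Since $f_c=f_kf_c$, we also
have $\sigma(f_c)=f_k\cdot\sigma(f_c)+\sigma(f_k)\cdot f_c$. It follows that
the vector
\begin{equation}
\label{nu}
\nu(a,c)=\Phi_{a,c}(\sigma(f_k))\qquad(a<k\le c)
\end{equation}
does not depend on $k$.

We claim that
\begin{equation}
\label{mass}
\sum_{a<m\le c}\nu(a,c)_m=1.
\end{equation}
Let $\lambda$ be the continuous functional on $B\Ptens B$ that equals $1$ on
the balanced tensors $x\otimes z$ with $\alpha(x)\le a$ and $\beta(z)\le c$,
and vanishes on all other monomial tensors. By \eqref{alphabeta},
$\lambda\pi(x\otimes y\otimes z)$ equals $1$ if $x\otimes y\otimes z$ is
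balanced, $\alpha(x)\le a$, $\beta(z)\le c$, and $a<m\le c$; otherwise it
equals $0$. So the left-hand side of \eqref{mass} is
\[
\lambda\pi\sigma(f_c)=\lambda(1\otimes f_c-f_c\otimes 1)=1,
\]
as claimed.

Now let $a<b<c$. Applying \eqref{mass} to the three pairs $(a,b)$, $(b,c)$,
and $(a,c)$, we get
\[
1=\sum_{a<m\le b}\bigl(\nu(a,b)-\nu(a,c)\bigr)_m
+\sum_{b<m\le c}\bigl(\nu(b,c)-\nu(a,c)\bigr)_m.
\]
Therefore
\begin{equation}
\label{triple}
1\le\|\nu(a,b)-\nu(a,c)\|_{\ell^1}+\|\nu(b,c)-\nu(a,c)\|_{\ell^1}.
\end{equation}
We sum \eqref{triple} over the $J2^J$ triples
\[
(a,b,c)=(a,\,a+2^j,\,a+2^{j+1})\qquad(0\le a<2^J,\ 0\le j<J).
\]
By \eqref{nu}, the first difference in \eqref{triple} equals
$(\Phi_{a,b}-\Phi_{a,c})(\sigma(f_{a+1}))$. It involves only the tensors with
$a+2^j<\beta(z)\le a+2^{j+1}$. For a fixed $a$ these ranges are disjoint, so
the corresponding terms add up to at most $\|\sigma(f_{a+1})\|_0$. Similarly,
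the second difference equals $(\Phi_{b,c}-\Phi_{a,c})(\sigma(f_c))$, and it
involves only the tensors with $c-2^{j+1}<\alpha(x)\le c-2^j$. For a fixed $c$
these terms add up to at most $\|\sigma(f_c)\|_0$. Since $c<2^{J+1}$, we
conclude that
\[
J2^J\le(2^J+2^{J+1})\max_{1\le k\le 2^{J+1}}\|\sigma(f_k)\|_0.\qedhere
\]
\end{proof}

\section{The main result}

\begin{theorem}
\label{thm:main}
Let $P$ and $Q$ be monotone weighted sets. Then $\cT_{P,Q}$ is quasi-free if
and only if $(P,Q)$ is either of smooth type or of logarithmic type. The two
cases exclude each other, and the inclusion $\cT_\alg\to\cT_{P,Q}$ is a
homological epimorphism exactly in the first case.
\end{theorem}
\begin{proof}
The statement on homological epimorphisms is Corollary~\ref{cor:epi}. Together
with Proposition~\ref{prop:crit}, it shows that pairs of smooth type give
quasi-free algebras, which recovers \cite[Theorem~6.1]{Pir}. Pairs of
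logarithmic type give quasi-free algebras by Theorem~\ref{thm:suff}.

Conversely, suppose that $\cT_{P,Q}$ is quasi-free and that $(P,Q)$ is not of
smooth type. Then (L1) holds by Proposition~\ref{prop:dich}. The derivation
$\sigma$ of Section~\ref{sect:lower} is continuous, so there are $p\in P$,
$q\in Q$, and $C>0$ such that $\|\sigma(f_k)\|_0\le Cp_kq_k$ for all $k$.
Given $n\ge 4$, apply Proposition~\ref{prop:log} with $2^{J+1}\le n<2^{J+2}$.
We obtain
\[
\log_2n-2\le J\le 3Cp_nq_n.
\]
By Remark~\ref{rem:products}, this implies (L2).

Finally, $(p*p)_n\ge n+1$ for every weight $p$. So for a pair of smooth type
the sequence $n+1$ is dominated both by $P$ and by $Q$. On the other hand,
(L1) with $n=1$ gives $p_Nq_N=O(N)$ for all $p\in P$ and $q\in Q$. Thus no
pair is of both types.
\end{proof}

\begin{corollary}
\label{cor:psi}
Let $\psi\colon[0,+\infty)\to[0,+\infty)$ be a nondecreasing subadditive
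function such that $\psi(0)=0$ and $\psi(t)=o(t)$ as $t\to\infty$. Let
$P=\{p^{(k)}:k\in\N\}$, where
\[
p^{(k)}_n=\exp\bigl(k\,\psi(\log(1+n))\bigr).
\]
Then $\cT_{P,P}$ is a locally $m$-convex Fr\'echet algebra, and the inclusion
$\cT_\alg\to\cT_{P,P}$ is not a homological epimorphism. The algebra
$\cT_{P,P}$ is quasi-free if and only if $\log t=O(\psi(t))$ as $t\to\infty$.
\end{corollary}
\begin{proof}
The weights are nondecreasing and submultiplicative. They are all $o(n)$, so
$(P,P)$ is not of smooth type. For $N\ge n\ge 1$ we have
$\log(1+N)\le\log(1+n)+\log(N/n)$, whence
\[
p^{(k)}_N\le p^{(k)}_n\exp\bigl(k\,\psi(\log(N/n))\bigr)
\le C_k\,\frac Nn\,p^{(k)}_n.
\]
Since $p^{(k)}p^{(l)}=p^{(k+l)}$, condition (L1) holds. Condition (L2) is
equivalent to $\log t=O(\psi(t))$, and it remains to apply
Theorem~\ref{thm:main}.
\end{proof}

For instance, the functions $\psi(t)=t^\gamma$ ($0<\gamma<1$) give a continuum
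of distinct quasi-free algebras, each strictly larger than $\cT_\smth$. The
function $\psi(t)=\log(1+t)$ gives the algebra $\cT_{\log}$ from the
Introduction.

\begin{corollary}
The algebra $\cT_{\log}$ is quasi-free, and every quasi-free algebra of the
form $\cT_{P,Q}$ is continuously embedded in $\cT_{\log}$.
\end{corollary}
\begin{proof}
The first assertion is a special case of Corollary~\ref{cor:psi}. For the
second, we need each sequence $(1+\log(1+n))^k$ to be dominated both by $P$
and by $Q$. For pairs of smooth type this holds because $n+1$ is dominated by
both sets. For pairs of logarithmic type it follows from (L2) and
Remark~\ref{rem:products}.
\end{proof}

\begin{remark}
If $(P,Q)$ is of logarithmic type, then $\cT_{P,Q}$ is not nuclear. Indeed,
all the weights are $O(n)$, so $\sum_np_n/p'_n=\infty$ for all $p,p'\in P$. By
the Grothendieck--Pietsch criterion \cite[6.1.2]{Pietsch}, the closure of
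$\CC[u]$ is not nuclear. Note also that $\cT_{\log}$ contains the Toeplitz
operator $\sum_k2^{-k}v^{2^k}$, whose symbol is nowhere differentiable
\cite{Hardy}.
\end{remark}

\begin{example}
Nuclearity is not sufficient for quasi-freeness either. Let $P$ consist of the
weights $p^{(k)}_n=(1+n)^k\exp\sqrt n$ ($k\in\N$). Then $\cT_{P,P}$ is a
nuclear Fr\'echet algebra contained in $\cT_\smth$. The pair $(P,P)$ is not of
smooth type, because $(p^{(1)}*p^{(1)})_{2n}\ge\exp(2\sqrt n)$. It violates
(L1), because the weights are not $O(n)$. By Theorem~\ref{thm:main},
$\cT_{P,P}$ is not quasi-free.
\end{example}

\end{document}
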